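\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\fg}{\mathfrak g}
\newcommand*{\fa}{\mathfrak a}
\newcommand*{\fF}{\mathfrak F}
\newcommand*{\A}{\mathscr A}
\newcommand*{\M}{\mathscr M}
\renewcommand*{\O}{\mathscr O}
\newcommand*{\wh}{\widehat}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\lar}{\leftarrow}
\newcommand*{\xla}{\xleftarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Stable flatness of enveloping algebra completions]
{An elementary proof of stable flatness\\
for completions of universal enveloping algebras}
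\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pirkovskii's theorem that the Arens-Michael
envelope $\wh U(\fg)$ is stably flat over $U(\fg)$ for every positively
graded finite-dimensional complex Lie algebra $\fg$. The Koszul complex
of $\fg$ is contracted by an odd derivation divided by the weight, and
the continuity of this homotopy can be read off from its value on a
product of generators. We also recover Pirkovskii's theorems on weighted
completions, hyperenveloping algebras and algebras of analytic
functionals, and give a direct proof of Aristov's extension of the main
theorem to solvable Lie algebras.
\end{abstract}
\maketitle

In Taylor's approach to functional calculus \cite{T}, a tuple of
noncommuting operators is a module over an algebra $A$ of
``polynomials'', and one looks for larger algebras $B$ of ``functions''
over which modules have the same homology as over $A$. Such a $B$ is
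called \emph{stably flat} over $A$; one also calls $A\to B$ a
\emph{localization} or a \emph{homological epimorphism}. The first
candidate for $B$ is the Arens-Michael envelope $\wh A$, which plays the
part of the algebra of entire functions.

Let $A=U(\fg)$, where $\fg$ is a finite-dimensional complex Lie algebra.
Taylor showed that $\wh U(\fg)$ is stably flat for abelian $\fg$ and is
not for semisimple $\fg$. Dosiev treated the case $[\fg,[\fg,\fg]]=0$
\cite{Do1} and nilpotent algebras of normal growth \cite{Do2}. The main
theorem of Pirkovskii's paper \cite[Theorem 6.19]{P1} states that
\begin{quote}
\emph{$\wh U(\fg)$ is stably flat over $U(\fg)$ whenever $\fg$ admits a
positive grading.}
\end{quote}
His proof realizes $\wh U(\fg)$ as a K\"othe space inside a formal power
series algebra, passes to the strong dual, computes its K\"ahler
differentials, and applies Chen's homotopy theory of commutative
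algebras. Two later theorems of Aristov contain this one. The nilpotent
case \cite{Ar1} is reduced to another theorem of \cite{P1} by means of
word length estimates on Lie groups and duality theorems of Akbarov and
Goodman. The solvable case \cite{Ar2} combines a decomposition of
$\wh U(\fg)$ into analytic smash products \cite{Ar3} with the theory of
relative homological epimorphisms \cite{P3}. Solvability is also
necessary \cite{P2}.

The proof given here uses neither duality nor any description of the
elements of $\wh U(\fg)$. The Koszul complex is a differential algebra
generated by the elements $x\in\fg$ and their odd copies $\bar x$. If
$\fg$ is graded, then $x\mapsto(\deg x)\bar x$ defines an odd derivation
of this algebra. After division by the weight it becomes a contracting
homotopy, which sends a product of $m$ generators to a combination of
products of $m$ generators with coefficients of total mass at most $1$.
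Such a map is continuous for the Arens-Michael topology.

The algebraic ingredients are classical. The algebra structure on the
Koszul complex and the passage from bimodules to modules are due to
Cartan and Eilenberg \cite{CE}; the latter was adapted to topological
Hopf algebras in \cite[\S\S2--3]{P1}, and we include a direct proof of
the case we need. Our homotopy identity is a form of Cartan's formula
for the Euler vector field, the generator of the dilations used in
\cite{P1}. A related odd derivation is used to contract a
Chevalley-Eilenberg resolution in \cite[\S6]{CGG}. Our contribution is
to define the homotopy on unordered products and to estimate it there,
which makes the remaining machinery unnecessary.

Section~1 fixes notation, Section~2 reduces the problem to the Koszul
complex, and Section~3 completes the proof of the main theorem. The
later sections are supplements and are not used in that proof.
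Sections~4 and~5 treat the other completions studied in \cite{P1}, and
Section~6 treats $\wh U(\fg)$ for solvable $\fg$.

\section{Preliminaries}

\subsection{Localizations}
A \emph{$\Ptens$-algebra} is a complete Hausdorff locally convex unital
algebra over $\CC$ with jointly continuous multiplication, and $\Ptens$
is the completed projective tensor product. A complex \emph{splits} if
it has a contracting homotopy consisting of continuous linear maps.
Resolutions are required to split in this sense.

\begin{definition}[\cite{T}]
\label{def:loc}
Let $A\to B$ be a homomorphism of $\Ptens$-algebras. Then $B$ is
\emph{stably flat} over $A$ if, for some (equivalently, every)
projective bimodule resolution $0\lar A\lar P_\bullet$, the induced
complex
$$
0\lar B\lar B\Ptens_A P_\bullet\Ptens_A B
$$
splits. In particular, $B\Ptens_A B\cong B$ in this case.
\end{definition}

\subsection{The Koszul complex}
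Throughout, $\fg$ is a complex Lie algebra of finite dimension $N$. We
give $U=U(\fg)$ the finest locally convex topology, and write $\Delta$,
$S$, $\eps$ for its comultiplication, antipode and counit. For a right
$\fg$-module $M$, the standard complex
$C_\cdot(\fg,M)=M\otimes\bigwedge\fg$ has differential
\begin{multline}
\label{d}
d(m\otimes x_1\wedge\dots\wedge x_p)
=\sum_i(-1)^{i-1}m\cdot x_i\otimes
x_1\wedge\dots\wh{x_i}\dots\wedge x_p\\
+\sum_{i<j}(-1)^{i+j}m\otimes[x_i,x_j]\wedge
x_1\wedge\dots\wh{x_i}\dots\wh{x_j}\dots\wedge x_p .
\end{multline}
The \emph{Koszul complex} $V=C_\cdot(\fg,U)$, augmented by $\eps$, is
exact \cite[XIII.7.1]{CE}.

Letting $\fg$ act on $\bigwedge\fg$ by adjoint derivations, we make
$V=U\otimes\bigwedge\fg$ into a smash product algebra (cf.\
\cite[Chap.~XIII, Exercise 14]{CE}). It has even generators $x$ and odd
generators $\bar x$, both linear in $x\in\fg$, and defining relations
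\begin{equation}
\label{rel}
xy-yx=[x,y],\qquad x\bar y-\bar yx=\overline{[x,y]},\qquad
\bar x\bar y+\bar y\bar x=0 .
\end{equation}
Here $u\otimes x_1\wedge\dots\wedge x_p=u\bar x_1\cdots\bar x_p$. An
\emph{odd derivation} is a linear map $D$ reversing parity and
satisfying $D(ab)=D(a)b+(-1)^paD(b)$ for $a$ of parity $p$. The rules
$$
dx=0,\qquad d\bar x=x
$$
respect \eqref{rel} and so define an odd derivation of $V$. It is the
Koszul differential: apply it to $u\bar x_1\cdots\bar x_p$ and move each
unbarred $x_j$ to the left to obtain \eqref{d}.

\section{Reduction to the Koszul complex}

By a \emph{Hopf completion} of $U$ we mean a $\Ptens$-algebra $H$ with a
homomorphism $U\to H$ of dense range such that $\Delta$, $S$, $\eps$
extend to continuous linear maps from $H$ to $H\Ptens H$, $H$, $\CC$,
respectively. We let $\fg$ act on $H$ by right multiplication.

\begin{prop}
\label{prop:red}
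A Hopf completion $H$ is stably flat over $U$ if and only if the complex
\begin{equation}
\label{K}
0\lar\CC\xla{\eps}C_\cdot(\fg,H)
\end{equation}
splits.
\end{prop}

\begin{proof}
Let $H^{(2)}$ be $H\Ptens H$ with the right action
$(a\otimes b)\cdot x=ax\otimes b-a\otimes xb$ of $\fg$. With $\mu$
denoting multiplication, consider the complex
$$
K(H)\colon\qquad 0\lar H\xla{\mu}C_\cdot(\fg,H^{(2)}).
$$
In Sweedler's notation, define continuous operators on $H\Ptens H$ by
$$
\Phi(a\otimes b)=\sum a_{(1)}\otimes a_{(2)}b,\qquad
\Psi(a\otimes b)=\sum a_{(1)}\otimes S(a_{(2)})b .
$$
The Hopf algebra axioms and the formula $\Delta x=x\otimes1+1\otimes x$
give
$$
\Phi\Psi=\Psi\Phi=1,\qquad(\eps\otimes1)\Phi=\mu,\qquad
\Phi(\xi\cdot x)=\Phi(\xi)(x\otimes1)
$$
on $U\otimes U$, and hence on $H\Ptens H$ by density. So $\Phi$
identifies $K(H)$ with $\eqref{K}\Ptens H$. This complex splits if
\eqref{K} does, and conversely, since it has \eqref{K} as a retract.

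For $H=U$ the complex \eqref{K} is exact, and all linear maps between
its terms are continuous, so it splits. Thus $K(U)$ is a resolution of
$U$ by the free bimodules $U\Ptens\bigwedge^p\fg\Ptens U$. The complex
obtained from it as in Definition~\ref{def:loc} is $K(H)$.
\end{proof}

\section{Arens-Michael envelopes in the graded case}

\subsection{Word seminorms}
The Arens-Michael envelope $\wh U=\wh U(\fg)$ is the Hausdorff
completion of $U$ with respect to all submultiplicative seminorms. Fix a
basis $e_1,\dots,e_N$ of $\fg$. A \emph{word} of length $|v|=m\ge0$ is a
product $v=e_{i_1}\cdots e_{i_m}$, with the indices in any order. For
$r\ge1$ set
$$
\|u\|_r=\inf\Bigl\{\sum_v|c_v|\,r^{|v|}:\ u=\sum_v c_vv\Bigr\},
$$
where the sums are finite. These seminorms are submultiplicative, and
any submultiplicative seminorm $p$ is dominated by a multiple of
$\|\cdot\|_r$ once $r\ge\max_ip(e_i)$. So they define the topology of
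$\wh U$. Their definition gives, for each seminorm $q$ on $U$ and each
$R\ge1$,
\begin{equation}
\label{word}
q(v)\le CR^{|v|}\ \text{ for all words }v
\quad\Longrightarrow\quad q\le C\|\cdot\|_R .
\end{equation}

For a word $v$ of length $m$ we have
\begin{equation}
\label{Delta}
\Delta v=\sum_{P\sqcup Q=\{1,\dots,m\}}v_P\otimes v_Q ,
\end{equation}
where $v_P$ is the subword occupying the positions in $P$. The
projective tensor seminorm of $\Delta v$ associated with $\|\cdot\|_r$
is therefore at most $(2r)^m$. Also $Sv$ is the reversed word up to
sign, and $|\eps(v)|\le1$. By \eqref{word}, \emph{$\wh U$ is a Hopf
completion of $U$}.

\subsection{The homotopy}
Let $\fg=\bigoplus_{n\ge1}\fg^n$ with $[\fg^a,\fg^b]\subset\fg^{a+b}$.
For $x\in\fg^n$, give both $x$ and $\bar x$ the \emph{weight} $n$. The
relations \eqref{rel} are homogeneous, so $V=\bigoplus_{n\ge0}V^n$ with
$V^0=\CC1$, and $d$ preserves weights.

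\begin{lemma}
\label{lemma:h}
There is an odd derivation $h$ of $V$ such that $hx=n\bar x$ and
$h\bar x=0$ for $x\in\fg^n$. It preserves weights, and $dh+hd$ acts on
$V^n$ as multiplication by $n$.
\end{lemma}

\begin{proof}
We check that $h$ respects \eqref{rel}. For $x\in\fg^a$ and $y\in\fg^b$,
\begin{align*}
h(xy-yx-[x,y])
&=b(x\bar y-\bar yx)-a(y\bar x-\bar xy)-(a+b)\overline{[x,y]}=0,\\
h(x\bar y-\bar yx-\overline{[x,y]})&=a(\bar x\bar y+\bar y\bar x)=0,
\end{align*}
and there is nothing to check for the third relation. The
anticommutator $dh+hd$ of two odd derivations is an ordinary derivation.
It multiplies each homogeneous generator by its weight, and hence does
the same to every product of them.
\end{proof}

\begin{theorem}
\label{thm:main}
If $\fg$ is positively graded, then $\wh U(\fg)$ is stably flat over
$U(\fg)$.
\end{theorem}

\begin{proof}
Put $s=h/n$ on $V^n$ for $n\ge1$, and $s=0$ on $V^0$. By
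Lemma~\ref{lemma:h}, $1-(ds+sd)$ is the projection onto $V^0=\CC1$. So
$s$, together with the unit map $\CC\to U$, contracts the augmented
Koszul complex. By Proposition~\ref{prop:red} it suffices to extend $s$
continuously to $C_\cdot(\fg,\wh U)$.

Choose the $e_i$ homogeneous, of weights $w_i$. Let $\omega$ run over
the basis $\bar e_{j_1}\cdots\bar e_{j_p}$ ($j_1<\dots<j_p$) of
$\bigwedge\fg$. Then $C_\cdot(\fg,\wh U)$ is the completion of $V$ for
the seminorms $\|\sum u_\omega\omega\|_r=\sum\|u_\omega\|_r$. Right
multiplication by $\bar e_i$ does not increase $\|\cdot\|_r$. Since
$$
(u\omega)e_i=(ue_i)\omega-u\,(\ad e_i)(\omega),
$$
right multiplication by $e_i$ increases it by a factor of at most $r+c$,
where $c$ bounds the $\ell^1$ operator norms of all the $\ad e_i$ on
$\bigwedge\fg$.

Let $v=e_{i_1}\cdots e_{i_m}$ be a word, and let $n$ be the weight of
$v\omega$. By the Leibniz rule,
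$$
s(v\omega)=\sum_{k=1}^m\frac{w_{i_k}}{n}\;
e_{i_1}\cdots e_{i_{k-1}}\,\bar e_{i_k}\,e_{i_{k+1}}\cdots e_{i_m}\,\omega ,
$$
the sum being empty if $m=0$. The coefficients are positive and add up
to at most $1$. Each product is obtained from $1$ by successive right
multiplications, so its seminorm is at most $(r+c)^m$. Hence
$\|s(v\omega)\|_r\le(r+c)^m$, and \eqref{word} yields
$$
\|s\xi\|_r\le\|\xi\|_{r+c}\qquad(\xi\in V,\ r\ge1).
$$
Thus $s$ extends by continuity, and the extension splits \eqref{K}.
\end{proof}

\section{Weighted completions}

When $\fg$ has no grading, we remove one dimension at a time. Left
invertibility of multiplication operators was applied to localization
problems earlier by Dosiev \cite{Do2}.

\begin{lemma}
\label{lemma:step}
Let $M$ be a complete locally convex space on which $\fg$ acts on the
right by continuous operators, and let $\eps\colon M\to\CC$ be a
continuous morphism to the trivial module. Suppose that $\CC z$ is a
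nonzero ideal of $\fg$ and that $m\mapsto m\cdot z$ has a continuous
linear left inverse. If $0\lar\CC\lar C_\cdot(\fg/\CC z,M/Mz)$ splits,
then so does $0\lar\CC\lar C_\cdot(\fg,M)$.
\end{lemma}

\begin{proof}
The submodule $Mz$ is complemented as a subspace, so the natural map
from the second complex onto the first has a continuous section in each
degree. Write $\fg=\CC z\oplus E$. The kernel of this map is
$X\oplus Y$, where $X=Mz\otimes\bigwedge E$ and
$Y=M\otimes(z\wedge\bigwedge E)$. Since $\CC z$ is an ideal, \eqref{d}
gives
$$
d(m\otimes z\wedge\omega)\equiv m\cdot z\otimes\omega\pmod Y .
$$
So the $X$-component of $d|_Y$ is a topological isomorphism $Y\to X$.
Each element of the kernel is therefore uniquely and continuously
written as $dy+y'$ with $y,y'\in Y$, and $dy+y'\mapsto y$ contracts the
kernel. Finally, a degreewise split extension of two split complexes
splits, being the cone of a morphism between split complexes.
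\end{proof}

Let $\fg=\fg_1\supset\fg_2\supset\dots\supset\fg_{\ell+1}=0$ be a
filtration with $[\fg_i,\fg_j]\subset\fg_{i+j}$. Choose a basis $(e_i)$
and weights $w_1\le\dots\le w_N$ such that
$\fg_j=\spn\{e_i:w_i\ge j\}$. For a multi-index $\alpha$ put
$e^\alpha=e_1^{\alpha_1}\cdots e_N^{\alpha_N}$,
$e_\alpha=e^\alpha/\alpha!$ and $w(\alpha)=\sum w_i\alpha_i$. Rewriting
a word in the Poincar\'e-Birkhoff-Witt basis never lowers weights, so
the spaces $J_n=\spn\{e^\alpha:w(\alpha)\ge n\}$ satisfy
$J_mJ_n\subset J_{m+n}$. The Fr\'echet algebra $[U]=\varprojlim U/J_n$
consists of all formal series in the $e_\alpha$.

A \emph{weight sequence} $\M=(M_\alpha)$ consists of positive numbers
with $M_0=1$ and $M_\gamma\le M_\alpha M_\beta$ for
$w(\gamma)\ge w(\alpha)+w(\beta)$. Goodman's algebra $U(\fg)_\M$ is the
space of series with
$$
p_r\Bigl(\sum c_\alpha e_\alpha\Bigr)
=\sum|c_\alpha|M_\alpha r^{w(\alpha)}<\infty\qquad\text{for all }r>0 .
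$$
It is a subalgebra of $[U]$ with jointly continuous multiplication
\cite[Theorem 6.3]{Go1}. The sequence is \emph{entire} \cite{Go2} if
$\sum M_\alpha r^{w(\alpha)}<\infty$ for all $r$, and there are $A,C>0$
such that
\begin{equation}
\label{entire}
A^{w(\gamma)/w(\beta)}M_\beta^{1/w(\beta)}\le CM_\gamma^{1/w(\gamma)}
\qquad(\beta,\gamma\ne0).
\end{equation}

\begin{theorem}[{\cite[\S5 and Theorem 7.3]{P1}}]
\label{thm:weight}
For nilpotent $\fg$, the algebra $[U]$ and the algebras $U(\fg)_\M$ with
$\M$ entire are stably flat over $U$.
\end{theorem}

\begin{proof}
Raise \eqref{entire} to the power $w(\beta)$, do the same with $\alpha$
in place of $\beta$, and multiply, taking $\gamma=\alpha+\beta$. With
$B=\max\{1,CA^{-2}\}$ we get, for all $\alpha$ and $\beta$,
\begin{equation}
\label{MM}
M_\alpha M_\beta\le B^{w(\alpha+\beta)}M_{\alpha+\beta}.
\end{equation}
The sum $\Delta e_\gamma=\sum_{\alpha+\beta=\gamma}e_\alpha\otimes
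e_\beta$ has at most $2^{w(\gamma)}$ terms, so
$(p_r\otimes p_r)(\Delta e_\gamma)\le p_{2Br}(e_\gamma)$. By joint
continuity of multiplication and \eqref{MM}, for each $r$ there are $C'$
and $t$ with
$$
p_r(Se_\gamma)\le C'\prod_i p_t(e_i^{\gamma_i}/\gamma_i!)
\le C'p_{B^Nt}(e_\gamma).
$$
Hence $U(\fg)_\M$ is a Hopf completion. So is $[U]$, since
$SJ_n\subset J_n$ and $\Delta J_n\subset\sum_{i+j=n}J_i\otimes J_j$.

Let $H$ be either algebra, and let $\fa_k$ be the ideal
$\spn\{e_{k+1},\dots,e_N\}$ of $\fg$. The monomials containing one of
$e_{k+1},\dots,e_N$ span $U\fa_k$. So the $\fg/\fa_k$-module
$H_k=H/\overline{U\fa_k}$ is the space of series from $H$ in
$e_1,\dots,e_k$ alone. On $H_k$ the element $e_k$ acts by
$e^\alpha\mapsto e^{\alpha+\delta}$, where $\delta$ is the $k$th unit
multi-index. The backward shift, which sends $e_{\alpha+\delta}$ to
$e_\alpha/(\alpha_k+1)$ and kills the monomials not containing $e_k$, is
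a left inverse of this action. It is clearly continuous for $H=[U]$. For
$H=U(\fg)_\M$ it is continuous because, by \eqref{MM},
$$
p_r(e_\alpha)\le M_\delta^{-1}r^{-w_k}p_{Br}(e_{\alpha+\delta}).
$$
It follows that $H_k/H_ke_k=H_{k-1}$. Starting from $H_0=\CC$ and
applying Lemma~\ref{lemma:step} $N$ times, we find that \eqref{K}
splits.
\end{proof}

\section{Analytic functionals and hyperenveloping algebras}

Let $G$ be the connected, simply connected complex Lie group with Lie
algebra $\fg$, and let $\O_e$ be the space of holomorphic germs at its
identity. The strong duals $\A(G)=\O(G)'$ and $\fF(\fg)=\O_e'$ are Hopf
$\Ptens$-algebras under convolution (see \cite{Lit} and, for the
definitions in this form, \cite[\S8]{P1}). The algebra $U$ maps to both
by evaluating left-invariant differential operators at $e$. Its image is
dense by the Hahn-Banach theorem, since $\O(G)$ and $\O_e$ are reflexive
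and their elements are determined by their Taylor series at $e$. Thus
both algebras are Hopf completions.

Right multiplication by $x\in\fg$ is the transpose of the left-invariant
vector field $x$. Writing differential forms in a left-invariant frame,
we see that \eqref{K} is the strong dual of the augmented holomorphic
de~Rham complex of $G$, respectively of the germ $(G,e)$. This
observation underlies the arguments of \cite{T} and \cite{P1}; here it
can be used without passing through K\"ahler differentials.

\begin{theorem}[{\cite[\S8]{P1}}]
\label{thm:functionals}
The algebra $\fF(\fg)$ is stably flat over $U$ for every $\fg$. The
algebra $\A(G)$ is stably flat over $U$ if and only if $\fg$ is
solvable.
\end{theorem}

\begin{proof}
The radial homotopy of the Poincar\'e lemma is continuous on the
holomorphic forms on $\CC^N$ or on a ball about $0$, and it commutes
with restriction to smaller balls. It therefore splits the augmented
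de~Rham complex of germs. It also splits that of $G$ when $\fg$ is
solvable, because $G$ is then biholomorphic to $\CC^N$
\cite[Chap.~III, \S9, no.~6]{Bou}. Transposing, we obtain a splitting of
\eqref{K} in both cases.

If $\fg$ is not solvable, it contains a copy of $\mathfrak{sl}_2$ by
Levi's theorem. Let $\kappa$ be the Killing form of $\fg$. Then
$\kappa([x,y],z)$ defines a closed left-invariant holomorphic $3$-form
on $G$. It is nonzero on $\mathfrak{sl}_2$, since the standard
semisimple element $x_0$ has integer eigenvalues on $\fg$, not all zero,
and so $\kappa(x_0,x_0)>0$. Its pullback along the corresponding
homomorphism $SU(2)\to G$ is a nonzero invariant form of top degree,
which has nonzero integral. So the form is not exact. By reflexivity,
\eqref{K} does not split for $\A(G)$.
\end{proof}

\section{Arens-Michael envelopes in the solvable case}

To apply Lemma~\ref{lemma:step} to $\wh U$, we need to divide by one
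suitably chosen element $z$. The decay and the nilpotency of the powers
of $z$ used below are known, and are reflected in Aristov's descriptions
of $\wh U$ in \cite{Ar1,Ar3}. We prove them directly and do not use
those descriptions.

\begin{lemma}
\label{lemma:divide}
Every solvable $\fg\ne0$ has a nonzero ideal $\CC z$ such that right
multiplication by $z$ on $\wh U$ has a continuous linear left inverse.
\end{lemma}

\begin{proof}
Suppose we have chosen $z$ and a linear functional $\varphi$ on $U$ with
\begin{equation}
\label{phi}
\varphi(1)=0,\qquad\varphi(uz)=\eps(u)\quad(u\in U).
\end{equation}
Put $T=(1\otimes\varphi)\Delta$. Then $T(uz)=T(u)z+u$, whence
$T^k(uz)=T^k(u)z+kT^{k-1}(u)$. By \eqref{Delta}, $T$ takes a word to a
combination of shorter words. So the Taylor-type sum
$$
L(u)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,T^k(u)\,z^{k-1}
$$
is finite, and it telescopes to give $L(uz)=u$. It remains to choose $z$
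and $\varphi$ so that $L$ is continuous for the topology of $\wh U$. Fix
$r\ge1$.

\smallskip
\emph{Case 1: $\fg$ is nilpotent, of class $\ell$.} Take a nonzero
commutator $z=[x_1,[x_2,\dots,x_\ell]\dots]$; it is central. Choose the
basis as in Section~4 for the lower central series, with $e_N=z$. Let
$\varphi(u)$ be the coefficient of $e_N$ in the expansion of $u$ in the
$e^\alpha$. Then \eqref{phi} holds. Moreover $\varphi$ vanishes on
$J_{\ell+1}$, hence on all words longer than $\ell$, so $|\varphi|$ is
bounded on words by some $K\ge1$. For a word $v$ of length $m$,
$$
T^kv=\sum_{P_0\sqcup\dots\sqcup P_k=\{1,\dots,m\}}
\varphi(v_{P_1})\cdots\varphi(v_{P_k})\,v_{P_0}.
$$
In a nonzero term, $1\le|P_i|\le\ell$ for all $i\ge1$; in particular,
$k\le m$. There are at most $2^m$ choices of $P_0$, and then at most
$k^{\ell k}$ ways to distribute the other positions. Thus
$$
\|T^kv\|_r\le(2r)^mK^kk^{\ell k}.
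$$

By the Campbell-Hausdorff formula, which is a finite sum here, the
iterated group commutator of $\exp(tx_1),\dots,\exp(tx_\ell)$ in $\wh U$
equals $\exp(t^\ell z)$. Hence $\|\exp(t^\ell z)\|_r\le e^{A|t|}$ for
some $A\ge0$ and all $t\in\CC$. Cauchy's inequality on the circle
$|t|=k$ gives
$$
\|z^{k-1}\|_r/(k-1)!\le e^{Ak}k^{-\ell(k-1)}.
$$
Multiplying the two estimates and summing over $k\le m$, we obtain
$\|Lv\|_r\le m^\ell(2rKe^A)^m$. So $L$ is continuous by \eqref{word}.

\smallskip
\emph{Case 2: $\fg$ is not nilpotent.} The intersection of the lower
central series is a nonzero ideal, so by Lie's theorem it contains a
one-dimensional ideal $\CC z$. By Ado's theorem there is a
finite-dimensional left $\fg$-module $E$ with $zE\ne0$. Lie's theorem
gives a nonzero functional $f$ on the submodule $zE$ and a character
$\chi$ of $\fg$ with $f(x\xi)=\chi(x)f(\xi)$. Twisting $E$ by $-\chi$
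does not change the action of $z\in[\fg,\fg]$, so we may assume
$\chi=0$. Extend $f$ to $E$, choose $\xi\in E$ with $f(z\xi)=1$, and set
$$
\varphi(u)=f(u\xi)-\eps(u)f(\xi).
$$
Then \eqref{phi} holds. The operator norm on $E$ gives a
submultiplicative seminorm on $U$, so $\varphi$, and with it $T$, is
continuous. It now suffices to show that a power of $z$ lies in the
ideal $I=\{u\in U:\|u\|_r=0\}$, for then only a fixed finite number of
terms contribute to $\|Lu\|_r$.

Let $x\in\fg$, and let $y\in\fg$ be a generalized eigenvector of $\ad x$
with eigenvalue $\lambda\ne0$. Then $y^k$ is annihilated by a power of
$\ad x-k\lambda$. As $\ad x$ is bounded on the normed algebra $U/I$, we
get $y^k\in I$ for large $k$. Let $P\supset I$ be a prime ideal. Since
$\fg$ is solvable, $U/P$ has no zero divisors
\cite[Theorem 3.7.2]{Dix}, so $y\in P$. Thus every $\ad x$ is nilpotent
on $\fg/(\fg\cap P)$. By Engel's theorem this Lie algebra is nilpotent,
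and therefore $z\in P$. In any ring an element of all prime ideals is
nilpotent, so a power of $z$ lies in $I$.
\end{proof}

\begin{theorem}[\cite{Ar2}]
\label{thm:solv}
If $\fg$ is solvable, then $\wh U(\fg)$ is stably flat over $U(\fg)$.
\end{theorem}

\begin{proof}
We show by induction on $\dim\fg$ that \eqref{K} splits for $H=\wh U$,
the case $\fg=0$ being trivial. Take $z$ from Lemma~\ref{lemma:divide}.
Then $\wh Uz$ is complemented, so it is the closure of the two-sided
ideal $Uz$, and $\wh U/\wh Uz$ is complete. Submultiplicative seminorms
on $U/Uz=U(\fg/\CC z)$ are the same as submultiplicative seminorms on
$U$ vanishing on $Uz$. Hence $\wh U/\wh Uz=\wh U(\fg/\CC z)$, and
Lemma~\ref{lemma:step} gives the inductive step. Now apply
Proposition~\ref{prop:red}.
\end{proof}

\begin{remark}
Let $U\to H_1\to H_2$ be homomorphisms of $\Ptens$-algebras with $H_1$
and $H_2$ stably flat over $U$. Then $K(H_1)$ is a free bimodule
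resolution of $H_1$, and extension of scalars turns it into the split
complex $K(H_2)$. So $H_2$ is stably flat over $H_1$, as observed in
\cite{T}. Together with the theorems above, this recovers the statement
of \cite[\S9]{P1} that, for positively graded $\fg$, the canonical maps
between the completions considered here are all localizations.
\end{remark}

\end{document}
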